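\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\title{Convex Polyhedra with Congruent Faces: \\ Parity and Quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A convex polyhedron with congruent faces has an even number of faces. If the faces are kites, then it is a trapezohedron, a member of one of three families with 12, 24, 60 faces, or one of two gyrate polyhedra with 24, 30 faces. These, the twisted trapezohedra, and four rhombic polyhedra are all the convex polyhedra bounded by copies of one quadrilateral without reflection.
\end{abstract}

\section{Introduction}

If all faces of a convex polyhedron are congruent, then they are triangles, quadrilaterals or pentagons. Problem B22 of \cite{cfg} asks which polygons occur, how many copies are needed, and how the copies can be arranged, with or without reflection. For triangles, Georgiou \cite{geo} found the least number of faces, and Eppstein \cite{epp} studied the isosceles case. For quadrilaterals, Bilinski \cite{bil} settled the case of rhombi. Gr\"unbaum \cite{gr60} proved that the number of faces is even if the symmetry group is transitive on the faces. We remove this assumption, and we solve the version of Problem B22 without reflection for quadrilaterals.

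\begin{theorem}\label{parity}
A convex polyhedron with congruent faces has an even number of faces.
\end{theorem}

The regular tetrahedron and the bipyramids realise all even numbers $\ge 4$. The parity question has circulated informally, for example on MathOverflow, along with the observation that a counterexample must have kite faces. Here a {\em kite} is a convex quadrilateral with sides $a,a,b,b$ in this order, and $a\ne b$. We deduce Theorem \ref{parity} from the following classification.

\begin{theorem}\label{kite}
Up to similarity, the convex polyhedra with congruent kite faces are the following:
\begin{enumerate}
\item The untwisted trapezohedra with $2k$ faces, $k\ge 4$.
\item The polyhedra $K_3(t)$, $K_4(t)$ for $1<t<2$, and $K_5(t)$ for $1+\frac{1}{\sqrt5}<t<2$, with $12,24,60$ faces.
\item Two gyrate polyhedra $G_4,G_5$, with $24,30$ faces.
\end{enumerate}
\end{theorem}

A polyhedron with congruent faces is {\em without reflection} if the faces can be labelled so that corresponding corners have the same cyclic order, as seen from outside. This is automatic for kites and rhombi.

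\begin{theorem}\label{direct}
Up to similarity, the convex polyhedra with congruent quadrilateral faces and without reflection are the following:
\begin{enumerate}
\item The trapezohedra, twisted or not, with $2k$ faces, $k\ge 3$.
\item The polyhedra in the second and third parts of Theorem \ref{kite}.
\item The rhombic dodecahedron, the Bilinski dodecahedron, the rhombic icosahedron, and the rhombic triacontahedron.
\end{enumerate}
\end{theorem}

We now describe the polyhedra. For $0<\psi<\omega<\pi$ and $H>0$, let
\begin{equation}\label{xy}
x=\frac{\sin(\omega-\psi)}{\sin\omega},\quad
y=\frac{\sin\psi}{\sin\omega},\quad
\sigma=x+y=\frac{\cos(\psi-\frac12\omega)}{\cos\frac12\omega}>1.
\end{equation}
Define $h,e$ by $h-e=H$ and $h+e=\sigma H$, and introduce the points
\begin{equation}\label{points}
\begin{aligned}
N&=(0,0,h), & X_i&=(\cos i\omega,\ \sin i\omega,\ e),\\
S&=(0,0,-h), & Y_i&=(\cos(i\omega+\psi),\ \sin(i\omega+\psi),\ -e).
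\end{aligned}
\end{equation}
We have $Y_i-N=x(X_i-N)+y(X_{i+1}-N)$. Therefore $U_i=NX_iY_iX_{i+1}$ is a planar convex quadrilateral. A half turn takes it to $L_i=SY_{i+1}X_{i+1}Y_i$. We call the sequence $\dots,U_0,L_0,U_1,L_1,\dots$ the {\em strip}. For $\omega=\frac{2}{k}\pi$, the strip closes up and bounds the {\em trapezohedron} with $2k$ faces. It is {\em untwisted} if $\psi=\frac12\omega$.

For $k=3,4,5$, take the regular tetrahedron, octahedron, icosahedron, with center at the origin and vertices $C_i$. For each edge $C_iC_j$ and each face $C_iC_jC_l$, let
\begin{equation}\label{platonic}
B_{ij}=\frac{C_i+C_j}{t},\qquad A_{ijl}=\frac{C_i+C_j+C_l}{2t-1}.
\end{equation}
The polyhedron $K_k(t)$ has the faces $A_{ijl}B_{ij}C_iB_{il}$. The $3k$ faces over the $k$ triangles at one vertex form a {\em cap}. For $k=4,5$ and $t=2\cos\frac{\pi}{k}$, two caps can be glued along the boundary, with the $B$-vertices of one matching the $C$-vertices of the other. This is the {\em gyrate polyhedron} $G_k$.

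The families $K_k(t)$ are the deltoidal solids of crystallography and their icosahedral analogue, and $G_4$ is the pseudo-deltoidal icositetrahedron. We claim no priority for any example. What we prove is that the lists are complete. We do not classify polyhedra with pentagonal faces, nor those that use both mirror images of an asymmetric quadrilateral, such as the dyakis dodecahedron. Theorem \ref{parity} does cover them.

The method is adapted from the classification of spherical tilings by equilateral pentagons, due to Akama, Wang and Yan \cite{awy}. They list the possible angle combinations at vertices, use the degree $3$ vertices to remove the degrees of freedom of the tile, and propagate the result across the tiling. The passage from one end of an edge to the other is the adjacent angle deduction of \cite{wy}. For a polyhedron, the angle sum at a vertex is only an inequality. The missing equations come from the dihedral angles, because a degree $3$ vertex is rigid.

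In Section \ref{deg3}, we show how degree $3$ vertices force a polyhedron to follow the strip. In Section \ref{kites}, we prove Theorem \ref{kite}. In Section \ref{noreflection}, we prove Theorem \ref{direct}.

Throughout the paper, $P$ is a convex polyhedron with $f$ congruent faces. Adjacent faces are not coplanar. Every vertex has degree $\ge3$ and angle sum $<2\pi$. A product such as $\alpha\beta^2$ denotes a vertex with exactly these angles, or a group of consecutive angles at a vertex. The {\em span} of such a group is the angle in space between its two bounding edges. If two edges divide a vertex into two groups, then the two groups have the same span.

\section{Degree $3$ Vertex}
\label{deg3}

Suppose the faces are quadrilaterals. By Euler's formula, $P$ has $f+2$ vertices and $2f$ edges. Hence some vertex has degree $3$. The first lemma is the same as for spherical tilings \cite{cly}.

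\begin{lemma}\label{edges}
The sides of the face, in cyclic order, are $aabc$, $aabb$, $aaab$ or $aaaa$, where different letters mean different lengths.
\end{lemma}

\begin{proof}
The other possibilities are $abcd$, $abac$, $abab$. In each of these, we can color the lengths with two colors so that adjacent sides have different colors. Then the colors alternate around every vertex, and there is no vertex of degree $3$.
\end{proof}

The case $aaaa$ is known. See \cite{gr10} for the history.

\begin{theorem*}[Bilinski \cite{bil}]
A convex polyhedron with congruent rhombic faces is a parallelepiped, or one of the four polyhedra in the third part of Theorem \ref{direct}. These four have $12,12,20,30$ faces.
\end{theorem*}

We can choose the signs of the three edge vectors of such a parallelepiped so that they make equal angles. Therefore it is a trapezohedron with $k=3$.

\begin{proof}[Proof of Theorem \ref{parity}, given Theorem \ref{kite}]
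For triangles and pentagons, $3f$ or $5f$ is twice the number of edges. For $aabc$ and $aaab$, the number $f$ is twice the number of edges of length $b$. For $aaaa$ and $aabb$, we use Bilinski's theorem and Theorem \ref{kite}.
\end{proof}

By Lemma \ref{edges}, we may label the face as $NXYZ$, with $NX=NZ$. We call $N$ the {\em apex}, and denote its angle by $p$. A degree $3$ vertex is {\em equatorial} if its corners are $X,Y,Z$, and its three edges glue $XY$ to $YX$, glue $YZ$ to $ZY$, and glue $NX$ to $NZ$. This is the arrangement at the points $X_i,Y_i$ of the strip.

A {\em belt} is a sequence of at least three faces, such that any three consecutive faces surround an equatorial vertex at the $Y$-corner of the middle one. A belt is {\em closed} if it is infinite and periodic. For example, if all the corners $X,Y,Z$ are at equatorial vertices, then there is a closed belt.

\begin{lemma}\label{belt}
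Suppose $P$ has an equatorial vertex. Then after scaling, $NXYZ$ is congruent to $U_0$, for some $\omega,\psi,H$ determined by the face. Moreover, the following hold.
\begin{enumerate}
\item Every belt is congruent to a piece of the strip.
\item If a belt contains $U_0,\dots,U_{j-1}$, and these are not all the faces of $P$ at $N$, then $j\omega<2\pi$.
\item If there is a closed belt, then $\omega=\frac2k\pi$ for an integer $k\ge3$, and $P$ is a trapezohedron.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y-N=x(X-N)+y(Z-N)$. The convexity of the face means $x,y>0$ and $x+y>1$. At a degree $3$ vertex, each angle is less than the sum of the other two.

By $\angle X<\angle Y+\angle Z$ and $\angle NXZ=\angle NZX$, we get $\angle ZXY<\pi-\angle ZXY$. Hence $\angle ZXY$ is acute, and similarly $\angle XZY$ is acute. Then $Y$ projects to the interior of $XZ$, which means $|x-y|<1$. Therefore there is a unique $\omega\in(0,\pi)$ satisfying
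\[
x^2+y^2+2xy\cos\omega=1.
\]
If $NY\le NX$, then the triangles $NXY$ and $NZY$ give $\angle X+\angle Z\le\angle Y$, a contradiction. Hence $NY>NX$. This means $x^2+y^2+2xy\cos p>1$, or $p<\omega$. We define $H>0$ and $\psi\in(0,\omega)$ by
\[
\cos p=\frac{H^2+\cos\omega}{1+H^2},\qquad
x(1,0)+y(\cos\omega,\sin\omega)=(\cos\psi,\sin\psi).
\]
Then \eqref{xy} holds, and $U_0$ is similar to the face.

The three angles at a degree $3$ vertex determine the dihedral angles. Therefore any three consecutive faces of a belt are congruent to three consecutive faces of the strip. Successive triples share two faces that are not coplanar. Hence these congruences agree, and we get the first statement.

In cylindrical coordinates $(r,\theta,z)$, the plane of $U_0$ is
\[
z=h-Hr\,\frac{\cos(\theta-\frac12\omega)}{\cos\frac12\omega}.
\]
Let $i$ be the least integer with $i\omega\ge2\pi$, and suppose a belt contains $U_0,\dots,U_{i-1}$. If $i\omega>2\pi$, then $X_i$ is strictly above this plane, and $S$ is strictly below. This contradicts the convexity of $P$. Therefore $i\omega=2\pi$, and $U_0,\dots,U_{i-1}$ are all the faces at $N$. This proves the second statement. For a closed belt, it shows that the strip is a closed surface contained in the boundary of $P$. This proves the third.
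\end{proof}

For $\omega=\frac2k\pi$, all points \eqref{points} outside $U_0$ are strictly below the plane of $U_0$. Hence all trapezohedra are convex. Their faces are related by rotations.

\section{Polyhedron with Congruent Kites}
\label{kites}

Let the kite be $ABCB'$, with $AB=AB'=a$, $CB=CB'=b$, and $a<b$. Let the angles be $\alpha$ at $A$, $\beta$ at $B$ and $B'$, and $\gamma$ at $C$. Then
\[
\alpha+2\beta+\gamma=2\pi,\qquad \alpha>\gamma,\qquad \alpha+\beta>\pi.
\]
There is a number $t$ such that
\begin{equation}\label{tdef}
C-A=t(B-A)+t(B'-A),
\end{equation}
and $a<b$ means $t>1$.

An $a$-edge is {\em aligned} if it has $\alpha^2$ at one end and $\beta^2$ at the other. Otherwise it has $\alpha\beta$ at both ends, and is {\em crossed}. We use the same words for $b$-edges, with $\gamma$ in place of $\alpha$. The faces at a vertex $\alpha^k$ form a {\em flower}.

\subsection{Angle Combination at Vertex}

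\begin{lemma}\label{avc}
Either $P$ is an untwisted trapezohedron with $k\ge4$, or every face lies in a flower and every vertex is one of
\[
\alpha^3,\quad \beta^4,\quad \beta^2\gamma^2,\quad \gamma^3,\quad \gamma^4,\quad \gamma^5.
\]
\end{lemma}

\begin{proof}
Around a vertex, the edge length changes exactly at the angles $\beta$. Hence the number of $\beta$ is even, and is positive if both $\alpha$ and $\gamma$ appear. By the angle sum, no vertex contains $\alpha\beta^2\gamma$ or $\alpha^2\beta^2$. Therefore the vertices are
\[
\alpha^k,\qquad \alpha\beta^{2m}\ (m\ge1),\qquad \beta^{2m}\gamma^j.
\]
In particular, both $a$-edges of a face are aligned if the face lies in a flower, and both are crossed otherwise.

\subsubsection*{Case. No flower}

Every $\beta$ is next to an $\alpha$ across its $a$-edge. Since a vertex containing $\beta$ has at most one $\alpha$, all the angles $\alpha,\beta$ are at vertices $\alpha\beta^2$. These are equatorial for the apex $C$. By Lemma \ref{belt}, $P$ is a trapezohedron. For this apex, we have $x=y=\frac{t}{2t-1}<1$. By \eqref{xy}, we get $\psi=\frac12\omega$ and $2\cos\frac{\pi}{k}=\frac1x>1$. Hence $k\ge4$.

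\subsubsection*{Case. There is a flower, and $\beta\ge\frac12\pi$}

A vertex has at most two $\beta$. Therefore the far end of any $a$-edge of a flower is $\beta^2\gamma^j$, with $j\ge1$, and all $b$-edges of the flower are crossed. Then each $\gamma$ in the flower lies between two $\beta$, and its vertex is $\beta^2\gamma$. The $a$-edge between these two $\beta$ is aligned. Hence all faces adjacent to a flower also lie in flowers.

By connectedness, all faces lie in flowers, and all the angles $\beta,\gamma$ are at vertices $\beta^2\gamma$. These are equatorial for the apex $A$, with $x=y=t$. By Lemma \ref{belt}, we get $2t\cos\frac{\pi}{k}=1$ for some $k\ge3$. This contradicts $t>1$.

\subsubsection*{Case. There is a flower, and $\beta<\frac12\pi$}

We have $\alpha>\pi-\beta>\frac12\pi$. Hence all flowers are at vertices $\alpha^3$, and $\gamma<\alpha<\frac23\pi$. This implies $\beta>\frac13\pi$. By $\alpha+\gamma>\pi$, it also implies $\gamma>\frac13\pi$. Then
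\[
4\beta+\alpha>4\beta+\gamma=4\pi-2\alpha-\gamma>2\pi,\qquad
2\beta+3\gamma=2\pi-\alpha+2\gamma>2\pi.
\]
Therefore the vertices are those in the lemma, and possibly $\alpha\beta^2$ and $\beta^2\gamma$.

Suppose a face is not in a flower. Its $a$-edges are crossed, and both its $\beta$ are at vertices $\alpha\beta^2$. All three faces at such a vertex have a crossed $a$-edge. Hence none of the four neighbours of the face is in a flower. By connectedness, there is no flower, a contradiction. Therefore all faces lie in flowers, all $a$-edges are aligned, and $\alpha\beta^2$ is not a vertex.

Denote the center of a flower by $A$, and its boundary by $C_0B_{01}C_1B_{12}C_2B_{02}$. By \eqref{tdef}, we have $C_0-C_1=t(B_{02}-B_{12})$. Hence $C_0C_1$ is longer than the diagonal $BB'$ of the kite. This means that the span of $\beta^2$ at $B_{01}$ is larger than $\gamma$. Therefore $\beta^2\gamma$ is not a vertex.
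\end{proof}

\subsection{Calculation of Cap}

We continue with the second alternative of Lemma \ref{avc}. Since $\alpha^3$ has degree $3$, all flowers are congruent. A flower has a $3$-fold axis through $A$, and three mirror planes through the axis. In particular, the triangle $C_0C_1C_2$ is equilateral.

A flower has three corners $\beta^2$. We call such a corner {\em inner} if its vertex is $\beta^4$, and {\em outer} if its vertex is $\beta^2\gamma^2$. The two $b$-edges at an inner corner are aligned, and the two at an outer corner are crossed.

\begin{lemma}\label{cap}
The $k$ flowers at a vertex $\gamma^k$ are a cap of the surface $K_k(t)$ given by \eqref{platonic}, up to similarity.
\end{lemma}

\begin{proof}
Denote the vertex by $C_0$. Consecutive flowers meet along a path $C_0B_{0i}C_i$, where $B_{0i}$ is a vertex $\beta^4$. The vertex figure of $\beta^4$ consists of two congruent isosceles spherical triangles on a common base. The triangle is determined by $\beta$ and the dihedral angle of a flower. Therefore all the edges between the $k$ flowers have the same dihedral angle.

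Consequently, the union of the $k$ flowers is invariant under the rotation by $\frac2k\pi$ about an axis through $C_0$. It is also invariant under a reflection that fixes the axis and the points $B_{01},C_1$. The equilateral triangles $C_0C_iC_{i+1}$ are then the faces at a vertex of a regular tetrahedron, octahedron or icosahedron. We take the center of this solid as the origin.

The point $B_{01}$ is in the plane spanned by $C_0,C_1$, and has equal distance from them. Hence $B_{01}=\mu(C_0+C_1)$ for some $\mu$. The axis of the flower over $C_0C_1C_2$ passes through the origin. By the symmetry of the flower, we get $B_{12}=\mu(C_1+C_2)$ and $A=s(C_0+C_1+C_2)$ for some $s$. Comparing the coefficients of $C_0$ and $C_1$ in $C_1-A=t(B_{01}+B_{12}-2A)$, we get
\[
-s=t(\mu-2s),\qquad 1-s=t(2\mu-2s).
\]
The solution is $\mu=\frac1t$, $s=\frac{1}{2t-1}$.
\end{proof}

Next we find the values $t>1$ for which $K_k(t)$ is convex. The quadrilaterals given by \eqref{platonic} satisfy \eqref{tdef}, and are congruent kites. Each ray from the origin meets the surface once. Therefore we only need to check strict convexity along the edges.

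The face $A_{012}B_{01}C_1B_{12}$ lies in the plane $\ell=1$, where $\ell$ is the linear function satisfying
\begin{equation}\label{ell}
\ell(C_1)=1,\qquad \ell(C_0)=\ell(C_2)=t-1.
\end{equation}
The convexity along $A_{012}B_{01}$ means $\ell(C_0)<1$, or $t<2$. Let $C_0C_1C'$ be the other triangle at $C_0C_1$. Then $C'=\kappa(C_0+C_1)-C_2$, with $\kappa=-1,0,\frac12(\sqrt5-1)$ for $k=3,4,5$. The convexity along $C_1B_{01}$ means $\ell(C_1+C')<t$, or
\[
t>\frac{2}{2-\kappa}=\frac23,\ 1,\ 1+\frac{1}{\sqrt5}.
\]
Together with $t>1$, these are the ranges in Theorem \ref{kite}.

\subsection{Proof of Theorem \ref{kite}}

By Lemma \ref{avc}, it remains to assemble the flowers.

\subsubsection*{Case. No outer corner}

Every $\gamma$ is at a vertex $\gamma^k$. By Lemma \ref{cap}, each such vertex determines a regular solid. For two such vertices in the same flower, the solids share two adjacent triangles, and hence are equal. By connectedness, $P$ is $K_k(t)$.

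\subsubsection*{Case. There is an outer corner}

If a flower has two outer corners, then the $\gamma$ between them lies between two $\beta$. No vertex in Lemma \ref{avc} allows this. Hence a flower with an outer corner $B_{12}$ has inner corners $B_{01},B_{02}$. Then the $\gamma$ at $C_0$ lies between two $\gamma$, and $C_0$ is a vertex $\gamma^k$.

Consider the cap at $C_0$. The edge $B_{12}C_2$ is crossed, and the edge $B_{02}C_2$ is aligned. Hence $C_2$ is $\beta^2\gamma^2$, and its two $\gamma$ belong to consecutive flowers of the cap. Then $C_2B_{23}$ is crossed, and $B_{23}$ is also an outer corner. Continuing around $C_0$, we find that the boundary of the cap is a cycle of $2k$ crossed edges.

Each vertex on the cycle has exactly two crossed edges. A flower on the other side of the cycle has an outer corner. Therefore it lies in a second cap, bounded by the same cycle. We conclude that $P$ consists of two caps with the same $k$, and the $B$-vertices on the boundary of one are the $C$-vertices of the other.

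In particular, $B_{12}B_{23}$ is a side of the equilateral triangle of a flower in the second cap. Hence
\[
|C_1-C_2|=|B_{12}-B_{23}|=\tfrac1t|C_1-C_3|=\tfrac2t\cos\tfrac{\pi}{k}\,|C_1-C_2|.
\]
We get $t=2\cos\frac{\pi}{k}$. By $t>1$, we have $k=4$ or $5$. The kite and the arrangement of faces are now determined. By Cauchy's rigidity theorem, there is at most one $P$ for each $k$.

It remains to show that $G_4,G_5$ exist. The values $t=\sqrt2$ and $t=\frac12(1+\sqrt5)$ are in the ranges where $K_4(t)$ and $K_5(t)$ are convex. Let $C_0$ point upwards. By \eqref{ell}, the linear function of each face of the cap has value $1$ or $t-1>0$ at $C_0$. Hence the cap is part of the upper surface of $K_k(t)$, and is the graph of a concave function.

By the choice of $t$, the boundary of the cap projects to a regular $2k$-gon. Its vertices alternate between two heights, which coincide for $k=4$. We rotate the cap by $\frac{\pi}{k}$, and reflect it in the horizontal plane midway between these heights. This preserves the boundary, and gives the graph of a convex function over the same $2k$-gon. The region between the two graphs is a convex polyhedron with $6k$ congruent kite faces. This completes the proofs of Theorems \ref{kite} and \ref{parity}.

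\section{Polyhedron without Reflection}
\label{noreflection}

All the polyhedra in Theorem \ref{direct} are without reflection. Conversely, suppose $P$ has quadrilateral faces and is without reflection. By Lemma \ref{edges}, Bilinski's theorem and Theorem \ref{kite}, it is enough to show that $P$ is a trapezohedron if the sides are $aabc$ or $aaab$.

For $aabc$, label the face by $NX=NZ=a$, $XY=b$, $YZ=c$. Since all faces have the same orientation, $XY$ is always glued to $YX$, and $YZ$ to $ZY$. Therefore the corners $X,Y,Z$ appear at vertices in consecutive triples. A triple has angle sum $2\pi-p>\pi$. Hence a vertex containing a triple contains no second triple and no $p$, and is equatorial. By Lemma \ref{belt}, $P$ is a trapezohedron.

The rest of the section is about $aaab$.

\subsection{Adjacent Angles}

We label each face $ABCD$ counterclockwise, with $DA=AB=BC=a$ and $CD=b$, and with angles $\alpha,\beta,\gamma,\delta$. After replacing $P$ by its mirror image if necessary, we may assume $\alpha\ge\beta$. By
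\[
b^2-a^2=4a^2\cos\tfrac{\alpha+\beta}{2}\left(\cos\tfrac{\alpha+\beta}{2}-\cos\tfrac{\alpha-\beta}{2}\right),
\]
we have $b>a$ if and only if $\alpha+\beta>\pi$.

The two faces at a $b$-edge form a {\em pair}. They have $\gamma$ next to $\delta$ at both ends of the edge. We treat these two angles as a single corner
\[
\eta=\gamma+\delta=2\pi-\alpha-\beta.
\]
Each of the corners $\alpha,\beta,\eta$ appears $f$ times in $P$. By the angle sum, no vertex contains $\alpha\beta\eta$ or $\alpha^2\eta$.

Going counterclockwise around a vertex, $\alpha$ runs from the side $AB$ to $DA$, $\beta$ runs from $BC$ to $AB$, and $\eta$ runs from $DA$ to $BC$. We write $\alpha|\beta$ for the {\em junction} at which $\alpha$ is followed by $\beta$, and similarly for the other corners. A junction tells which two sides are glued along an $a$-edge, and hence determines the junction at the other end:
\begin{equation}\label{aad}
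\begin{aligned}
\alpha|\alpha&\leftrightarrow\beta|\eta, &
\beta|\beta&\leftrightarrow\eta|\alpha, &
\eta|\eta&\leftrightarrow\alpha|\beta, \\
\alpha|\eta&\leftrightarrow\alpha|\eta, &
\eta|\beta&\leftrightarrow\eta|\beta, &
\beta|\alpha&\leftrightarrow\beta|\alpha.
\end{aligned}
\end{equation}
If a vertex has exactly two kinds of corners, then it has junctions between them in both orders.

We use two choices of the apex. For $(p,q)=(\beta,\alpha)$, we take $NXYZ=BADC$. For $(p,q)=(\alpha,\beta)$, we take $NXYZ=ABCD$. In either case, $q$ is the angle at $X$, we have $XY=a$ and $YZ=b$, and a vertex $q\eta$ is equatorial.

Suppose every vertex containing $q$ and $\eta$ is $q\eta$. We {\em link} two pairs if a side $XY$ of one is glued to a side $XY$ of the other. Both ends of such an edge are $q\eta$, and every vertex $q\eta$ is an end of such an edge. Since a pair has two sides $XY$, the links arrange the pairs into cycles and paths. A cycle is a closed belt. We call a path of $j$ pairs a {\em $p$-sector} of length $j$. Its boundary is a hexagon with corners
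\[
p^j,\ q,\ \eta,\ p^j,\ q,\ \eta,
\]
and none of these corners is at a vertex $q\eta$. See Figure \ref{sector}.

\begin{figure}[htp]
\centering
\begin{tikzpicture}[scale=1.15]
\coordinate (N) at (2,1.9);
\coordinate (S) at (2.8,-1.9);
\coordinate (X0) at (0,0.45);
\coordinate (X1) at (2,0.45);
\coordinate (X2) at (4,0.45);
\coordinate (Y0) at (0.8,-0.45);
\coordinate (Y1) at (2.8,-0.45);
\coordinate (Y2) at (4.8,-0.45);
\draw (N) -- (X0) -- (Y0) -- (S) -- (Y2) -- (X2) -- cycle;
\draw (N) -- (X1) -- (Y1) -- (S);
\draw[line width=1.8pt] (Y0) -- (X1) (Y1) -- (X2);
\node[above] at (N) {\small $N\colon p^2$};
\node[below] at (S) {\small $S\colon p^2$};
\node[left] at (X0) {\small $X_0\colon q$};
\node[below left] at (Y0) {\small $Y_0\colon \eta$};
\node[above right] at (X2) {\small $X_2\colon \eta$};
\node[right] at (Y2) {\small $Y_2\colon q$};
\node at (1.1,0.55) {\small $U_0$};
\node at (2.9,0.55) {\small $U_1$};
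\node at (1.9,-0.55) {\small $L_0$};
\node at (3.7,-0.55) {\small $L_1$};
\end{tikzpicture}
\caption{A $p$-sector of length $2$. The thick edges have length $b$.}
\label{sector}
\end{figure}

By \eqref{aad}, the other end of a junction $p|p$ is a vertex $q\eta$. Hence the junction lies inside a sector or a cycle. This means that the corners $p^j$ of the sectors, which we call {\em runs}, are maximal groups of consecutive $p$. It also means that a vertex $p^k$ gives a cycle.

\subsection{Calculation of Sector}

Suppose $q\eta$ is a vertex. By Lemma \ref{belt}, a $p$-sector of length $j\ge2$ is congruent to $U_0,L_0,\dots,U_{j-1},L_{j-1}$, with boundary $NX_0Y_0SY_jX_j$, and $j\omega<2\pi$. Its two corners $\eta$ have span $q$, since each becomes part of a vertex $q\eta$ when we extend the strip. The equality $X_0Y_0=NX_0$ means
\begin{equation}\label{equal}
1-2\cos\psi=H^2\sigma(2-\sigma).
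\end{equation}

\begin{lemma}\label{long}
If $b>a$, then there is no cycle, every $p$-sector has length $\le2$, and a run $p^2$ has span $<p$.
\end{lemma}

\begin{proof}
We may assume $q\eta$ is a vertex, since otherwise there are no links. The inequality $Y_0X_1>X_0Y_0$ means $\psi<\frac12\omega$. If $\omega\le\frac23\pi$, then $\psi<\frac13\pi$, and $\sigma<2$ by \eqref{xy}. Then the two sides of \eqref{equal} have opposite signs. Therefore $\omega>\frac23\pi$. By Lemma \ref{belt}, this excludes cycles and sectors of length $\ge3$. Finally, $X_0X_2=2\sin\omega<2\sin\frac12\omega=X_0X_1$.
\end{proof}

\begin{lemma}\label{two}
Suppose a $p$-sector has length $2$, and its runs have span $q$. Let $u=\omega+\frac12\psi$ and $v=\omega-\frac12\psi$. Then $u<\pi$, and
\begin{align}
H^2\sigma(\sigma-1)&=2\sin u\sin v, \label{uv1}\\
\sigma\sin u-\sin v&=\frac{\sin\psi\,\cos\frac12(\omega+\psi)}{\cos\frac12\omega}. \label{uv2}
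\end{align}
\end{lemma}

\begin{proof}
The assumption on the span means $X_0X_2=NY_0$, or $1-2\cos2\omega=H^2\sigma^2$. Subtracting \eqref{equal}, we get
\[
H^2\sigma(\sigma-1)=\cos\psi-\cos2\omega=2\sin u\sin v.
\]
By $\sigma>1$ and $0<v<\pi$, this implies $\sin u>0$. Then $0<u<\frac32\pi$ implies $u<\pi$. By \eqref{xy}, we also have
\begin{align*}
\cos\tfrac12\omega\,(\sigma\sin u-\sin v)
&=\cos(\psi-\tfrac12\omega)\sin u-\cos\tfrac12\omega\sin v\\
&=\tfrac12\sin\tfrac12(\omega+3\psi)-\tfrac12\sin\tfrac12(\omega-\psi)\\
&=\sin\psi\cos\tfrac12(\omega+\psi).\qedhere
\end{align*}
\end{proof}

\subsection{Case $b<a$}

We have $\eta>\pi$, and a vertex has at most one $\eta$. By \eqref{aad}, there is no junction $\alpha|\beta$. Therefore the vertices are
\[
\alpha\eta,\qquad \beta^j\eta,\qquad \alpha^k,\qquad \beta^k.
\]
We form the $\beta$-sectors. If there is a cycle, then $P$ is a trapezohedron. Hence we may assume there is no cycle, and then $\beta^k$ is not a vertex.

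If all $\beta$-sectors have length $1$, then every $\eta$ is at a vertex $\beta\eta$. For the other apex $p=\alpha$, every pair then has two links. We get a cycle, and $P$ is a trapezohedron.

It remains to exclude a $\beta$-sector $\Sigma$ of length $j\ge2$. Its run at $N$ belongs to a vertex $\beta^j\eta$, and the angle sum implies $\alpha>\beta$. The $\eta$ at $N$ is a corner of a sector $\Sigma'$, say of length $j'$. The edge $NX_j$ has the junction $\eta|\beta$ at both ends. Therefore $X_j$ consists of an $\eta$ of $\Sigma$ and a run $\beta^{j'}$ of $\Sigma'$. The two sectors share the path $X_0NX_jY_j$, and both have their corners $\alpha$ at $X_0$ and $Y_j$.

At $X_j$, the run $\beta^{j'}$ has the same span $\alpha$ as the $\eta$ of $\Sigma$. By $\alpha>\beta$, we get $j'\ge2$. Then the $\eta$ of $\Sigma'$ has span $\alpha$, and so does the run of $\Sigma$ at $N$.

We now use the coordinates \eqref{points} for $\Sigma$. The number $y$ is the ratio of the distances from $Y$ and $Z$ to the line $NX$. By $\beta<\alpha<\pi-\beta$, we get
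\[
\frac{\sin\psi}{\sin\omega}=y=\frac{\sin\alpha}{\sin\beta}>1.
\]
By $\psi<\omega$, this means $\omega+\psi>\pi$. In particular, $\omega>\frac12\pi$. Since the run has span $\alpha>\beta$, we have $\sin\frac j2\omega>\sin\frac12\omega$. By $j\omega<2\pi$, this implies $(j+1)\omega<2\pi$. Therefore $j=2$, and Lemma \ref{two} gives
\begin{align*}
(N-X_0)\cdot(Y_2-X_0)
&=2\sin^2u-H^2(\sigma-1)\\
&=\frac{2\sin u}{\sigma}(\sigma\sin u-\sin v)<0.
\end{align*}
In other words, the edge $X_0N$ makes an obtuse angle with the segment joining the two corners $\alpha$ of the sector.

The sector $\Sigma'$ also has length $\ge2$, and has its corners $\alpha$ at the same two points. Hence the argument applies to $\Sigma'$ and the next edge at $X_0$, and then to all the successive sectors around $X_0$. We find that every edge of $P$ at $X_0$ makes an obtuse angle with $Y_2-X_0$. However, by convexity, $Y_2-X_0$ is a nonnegative combination of the edge vectors at $X_0$. This is a contradiction.

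\subsection{Case $b>a$}

We have $\alpha+\beta>\pi$. We show that there is no polyhedron.

Suppose $\eta\le\beta$. Then $\alpha+2\beta\ge2\pi$. A vertex without $\eta$ has at least three corners, and therefore contains no $\alpha$. Hence the $f$ corners $\alpha$ are at $f$ different vertices, each containing $\eta$. Since there are only $f$ corners $\eta$, all these vertices are $\alpha\eta$. For $p=\beta$, every pair then has two links, and we get a cycle. This contradicts Lemma \ref{long}.

Therefore $\eta>\beta$. Then $\alpha+2\eta>2\pi$, and every vertex containing $\alpha$ and $\eta$ is $\alpha\eta$. Hence the $\beta$-sectors are defined.

If a vertex contains $\beta$ and $\eta$, then by \eqref{aad}, some vertex contains $\alpha^2$. The latter vertex has a third corner $\alpha$ or $\beta$. This implies $2\alpha+\beta<2\pi$, or $\alpha<\eta$. Then $\beta+2\eta>2\pi$. Therefore every vertex containing $\beta$ and $\eta$ is $\beta^j\eta$.

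Suppose a $\beta$-sector has length $2$. By Lemma \ref{long}, its run at $N$ has span $<\beta$, and $N$ is not $\beta^k$. There are two possibilities.
\begin{itemize}
\item $N$ contains $\alpha$. By $2\alpha+2\beta>2\pi$, it is $\alpha\beta^2$. Then the run has span $\alpha\ge\beta$, a contradiction.
\item $N$ is $\beta^2\eta$. Then $\alpha>\beta$. By \eqref{aad}, the vertex $X_2$ consists of an $\eta$ of the sector, of span $\alpha$, and a run. By Lemma \ref{long}, the run has span $\le\beta$, a contradiction.
\end{itemize}
Hence all $\beta$-sectors have length $1$. This means that there is no vertex $\alpha\eta$ and no junction $\beta|\beta$. By $2\alpha+2\beta>2\pi$, the remaining vertices are
\[
\beta\eta,\qquad \eta^m,\qquad \alpha^2\beta,\qquad \alpha^3.
\]
Now the $\alpha$-sectors are defined, and Lemma \ref{long} excludes $\alpha^3$.

Counting $\alpha$ and then $\beta$, we find $\frac12f$ vertices $\alpha^2\beta$ and $\frac12f$ vertices $\beta\eta$. The other two vertices have the form $\eta^m$, and together contain $\frac12f$ corners $\eta$. The vertex $\alpha^2\beta$ implies $\eta>\alpha\ge\beta$, and hence $\eta>\frac23\pi$. Therefore $m=2$ and $f=8$.

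Then $P$ consists of two congruent $\alpha$-sectors of length $2$, whose runs have span $\beta$. We use the coordinates \eqref{points} for one of them. Its corners $\beta$ at $X_0,Y_2$ belong to vertices $\alpha^2\beta$. These points are different from $N,S$, and therefore carry the two runs of the other sector. Hence $X_0Y_2=NS$. This means $4\sin^2u+4e^2=4h^2$, or
\[
\sin^2u=H^2\sigma.
\]
By \eqref{uv1}, we get $(\sigma-1)\sin u=2\sin v$. Then by \eqref{uv2},
\[
2\sin\omega\cos\tfrac12\psi=\sin u+\sin v=\sigma\sin u-\sin v<\sin\psi.
\]
Therefore $\sin\omega<\sin\frac12\psi$. On the other hand, we have $u<\pi$ by Lemma \ref{two}, and $\omega>\frac23\pi$ by the proof of Lemma \ref{long}. Hence $\frac12\psi<\pi-\omega<\frac12\pi$, and $\sin\frac12\psi<\sin\omega$. The contradiction completes the proof of Theorem \ref{direct}.

\begin{thebibliography}{9}

\bibitem{awy}
Y.~Akama, E.~X.~Wang, M.~Yan.
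\newblock Tilings of the sphere by congruent pentagons III: edge combination $a^5$.
\newblock {\em Adv. Math.}, 394, 2022. arXiv:1805.07217.

\bibitem{bil}
S.~Bilinski.
\newblock \"Uber die Rhombenisoeder.
\newblock {\em Glasnik Mat.-Fiz. Astronom.}, 15:251--263, 1960.

\bibitem{cly}
H.~M.~Cheung, H.~P.~Luk, M.~Yan.
\newblock Tilings of the sphere by congruent quadrilaterals or triangles.
\newblock {\em preprint}, arXiv:2204.02736, 2022.

\bibitem{cfg}
H.~T.~Croft, K.~J.~Falconer, R.~K.~Guy.
\newblock {\em Unsolved Problems in Geometry}.
\newblock Springer, 1991.

\bibitem{epp}
D.~Eppstein.
\newblock On polyhedral realization with isosceles triangles.
\newblock {\em Graphs Combin.}, 37, 2021. arXiv:2009.00116.

\bibitem{geo}
G.~M.~Georgiou.
\newblock Convex polyhedra with congruent triangular faces: the minimum face count, with and without reflections.
\newblock {\em preprint}, arXiv:2608.01109, 2026.

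\bibitem{gr60}
B.~Gr\"unbaum.
\newblock On polyhedra in $E^3$ having all faces congruent.
\newblock {\em Bull. Res. Council Israel}, 8F:215--218, 1960.

\bibitem{gr10}
B.~Gr\"unbaum.
\newblock The Bilinski dodecahedron and assorted parallelohedra, zonohedra, monohedra, isozonohedra, and otherhedra.
\newblock {\em Math. Intelligencer}, 32(4):5--15, 2010.

\bibitem{wy}
E.~X.~Wang, M.~Yan.
\newblock Tilings of the sphere by congruent pentagons I: edge combinations $a^2b^2c$ and $a^3bc$.
\newblock {\em Adv. Math.}, 394:107866, 2022.

\end{thebibliography}

\end{document}
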